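\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of the ball-box theorem]{A short proof of the ball-box
theorem\\ for nonsmooth H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

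\subjclass[2020]{Primary 53C17; Secondary 35R03}

\begin{abstract}
We give a short proof of the ball-box theorem of Montanari and Morbidelli for
nonsmooth H\"ormander vector fields of arbitrary step, with a uniform
injectivity radius.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains a short and complete proof of the ball-box theorem of
Montanari and Morbidelli \cite[Theorem~5.8]{MM2} for nonsmooth H\"ormander vector
fields $X_1,\dots,X_m$ of step $s\ge2$ in $\R^n$. We work under their hypotheses
and obtain all their conclusions. Apart from calculus and elementary facts on
ordinary differential equations, the only tool is Brouwer's fixed point theorem.

The subject begins with Nagel, Stein and Wainger \cite{NSW}. Given smooth vector
fields, a point $x$ and a small radius $r$, they select commutators
$U_1,\dots,U_n$, of lengths $d_1,\dots,d_n$, for which the volume
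\[
 |\det(r^{d_1}U_1(x),\dots,r^{d_n}U_n(x))|
\]
is almost maximal. They show that the control ball $B(x,r)$ is then comparable
with the image of the box $\{|h_k|<r^{d_k}\}$ under the map
$\Phi(h)=\exp(\sum_k h_kU_k)x$. Tao and Wright \cite{TW} and Street \cite{Str}
later treated $\Phi$ by methods based on differential equations. Morbidelli
\cite{M} proved the same result for the \emph{almost exponential map}
\[
 E(h)=\exp_*(h_1U_1)\cdots\exp_*(h_nU_n)x,
\]
in which each factor is a composition of flows of the $X_j$. This is the form
needed in the approach of \cite{LM} to the Poincar\'e inequality.

Nonsmooth vector fields were considered in \cite{MM1} for step two, and in
\cite{BBP} and \cite{MM2} for any step. The theorem of \cite{MM2} says that $E$ is
one-to-one on a box and that the image contains a ball. It holds in a class $\A_s$
where the commutators of length $s$ are Lipschitz only along the $X_j$. The papers
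\cite{MM3,MM4,MM5} carry these methods over to horizontal regularity classes and
to families which are not bracket generating. We do not discuss those extensions.

Our proof differs from the ones in \cite{MM2,MM3,MM4,MM5} in three places.

The first is the derivative of $\exp_*(hU)$. In \cite[Section~3]{MM2} it is
computed by a long double induction, with a calculus of integral remainders and
two families of cancellation identities. The later papers build on that calculus.
We separate the estimate from the algebra. Taylor's formula gives at once an
expansion with a uniform remainder and unknown coefficients. The classical
asymptotic formula for a commutator of flows, used with no control on its
remainder, then identifies the leading coefficients.

The second is the use of maximality. We pull every vector back to the center $x$,
where maximality is assumed. Thus no differential inequality for determinants is
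needed.

The third is injectivity. In \cite{MM2} it comes from a stratification, a covering
argument and the lifting of homotopies along a chain of frames and scales. In
\cite{MM4}, for $C^s$ vector fields, it is first proved for $\Phi$ and then
transferred to $E$. We adapt directly an idea of Tao and Wright \cite{TW}, see also
\cite{Str}: two points with the same image would produce a short closed orbit of a
vector field, and Lipschitz vector fields have none (compare \cite{Y}). This idea
was not thought to apply to $E$, see \cite[Remark~5.12]{MM2} and
\cite[Section~1]{MM4}. In fact the frame $U_1,\dots,U_n$ need not be Lipschitz, and
its pullback under $E$ is rough even for smooth $X_j$. We deal with the first
obstacle by freezing the commutators of length $s$ at $x$, and with the second by
Brouwer's theorem. As a by-product, the injectivity radius depends on the same data
as the other constants, which is not the case in \cite{MM2}.

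The other ingredients are known. Expansions of pulled back vector fields belong to
the chronological calculus \cite{AG}, and are used for commutators of flows in
\cite{MM2,MM3,MM5,FR}. The inclusion of the ball in the image of the box is the
continuity argument of \cite{NSW,M}. The regularization is that of \cite{MM2}; we
reduce its proof to one estimate of Friedrichs type \cite{F}.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{prelim} fixes the setting. We differentiate approximate exponentials
in Section~\ref{approx}, and bring in maximality in Section~\ref{maxim}. The main
result is Theorem~\ref{main} in Section~\ref{ballbox}. The regularization is
justified in Section~\ref{moll}.

\section{Preliminaries and notation}\label{prelim}

We write $|\cdot|$ for the maximum norm in $\R^n$ and for the corresponding
operator norm. Let $X_j=f_j\cdot\nabla$, $1\le j\le m$, be vector fields in $\R^n$.
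To a word $w=j_1\dots j_\ell$ of length $|w|=\ell$ corresponds the commutator
\[
 X_w=[X_{j_1},[X_{j_2},\dots,[X_{j_{\ell-1}},X_{j_\ell}]\dots]]=f_w\cdot\nabla ,
\]
and $X_w(y)$ means the vector $f_w(y)$.

\begin{definition}[{\cite[Definition~2.1]{MM2}}]\label{As}
Let $s\ge2$. The family $X_1,\dots,X_m$ is \emph{of class $\A_s$} if
$f_j\in C^{s-2,1}_\loc(\R^n)$ and if, whenever $|w|=s-1$ and $1\le j,k\le m$, the
derivative $X_kf_w$ exists, is continuous, and satisfies
$X_j(X_kf_w)\in L^\infty_\loc$. Here $X_jb$ stands for the distribution
$\Div(bf_j)-b\Div f_j$.
\end{definition}

We fix such a family. Its commutators of length at most $s$ are continuous (see
Section~\ref{moll}). We list them as $Y_1,\dots,Y_q$, with lengths
$\ell_1,\dots,\ell_q$, and we assume that they span $\R^n$ at every point. For
$I=(i_1,\dots,i_n)\in\{1,\dots,q\}^n$ put
\[
 \lambda_I=\det(Y_{i_1},\dots,Y_{i_n}),\qquad \ell(I)=\sum_k\ell_{i_k},\qquad
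 \Lambda(x,r)=\max_I|\lambda_I(x)|r^{\ell(I)} .
\]
Let $\Omega$ be a bounded open set and let $K\subset\Omega$ be compact. Set
$\nu=\inf_\Omega\Lambda(\cdot,1)>0$. Let $L$ be a bound in $L^\infty(\Omega)$ for
the functions $\p^\alpha f_j$, $|\alpha|\le s-1$, and $X_jX_kf_w$, $|w|=s-1$.

\begin{definition}
Let $0<\eta<1$. A triple $(I,x,r)$ is \emph{$\eta$-maximal} when
$|\lambda_I(x)|r^{\ell(I)}>\eta\Lambda(x,r)$.
\end{definition}

The ball $B_\varrho(x,r)$ consists of the endpoints $\gamma(1)$ of the Lipschitz
paths such that $\gamma(0)=x$ and $\dot\gamma=\sum_jc_jY_j(\gamma)$ a.e., with
measurable coefficients $|c_j|\le r_1^{\ell_j}$ for some $r_1<r$. Allowing only
$X_1,\dots,X_m$ gives the control ball $B(x,r)\subset B_\varrho(x,r)$.

\subsection*{Approximate commutators}
Juxtaposition of maps denotes composition. Define recursively
\[
 C_t(j)=e^{tX_j},\qquad C_t(jw)=C_t(w)^{-1}e^{-tX_j}C_t(w)e^{tX_j},
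\]
and set $\exp_*(\pm t^{|w|}X_w)=C_t(w)^{\pm1}$ for $t\ge0$. Given $I$, we write
$U_k=Y_{i_k}$, $d_k=\ell_{i_k}$ and
\begin{gather*}
 E_{I,x}(h)=\exp_*(h_1U_1)\cdots\exp_*(h_nU_n)x,\\
 \|h\|_I=\max_k|h_k|^{1/d_k},\qquad Q_I(r)=\{h\in\R^n:\|h\|_I<r\}.
\end{gather*}
Note that
\begin{equation}\label{cubes}
 \{|h|<\e^s\}\subset Q_I(\e)\subset\{|h|<\e\}\qquad\text{if }0<\e\le1 .
\end{equation}
A \emph{$\tau$-product} is a map $e^{t_1Z_1}\cdots e^{t_NZ_N}$ with
$Z_i\in\{\pm X_1,\dots,\pm X_m\}$, $|t_i|\le\tau\le1$ and $N\le n2^{s+1}$. For
example, $y\mapsto E_{I,y}(h)$ is a $\|h\|_I$-product.

\subsection*{Conventions on constants}
A constant is \emph{absolute} if it depends only on $n,m,s,L,\nu$. The letter $C$
and the symbol $O(\cdot)$ always refer to absolute constants. The radius $r_0\le1$
may depend in addition on $\dist(K,\p\Omega)$. Let $K'$ be the set of points within
distance $\frac12\dist(K,\p\Omega)$ of $K$. The broken trajectories that we use
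start from a point $x\in K$ and have length $O(r)$, with $r\le r_0$. We take $r_0$
so small that they stay in an open cube $D\subset K'$ centered at $x$. All
estimates involving flows are understood for trajectories which stay in $D$.

\subsection*{Regularized vector fields}
Let $b_\s=b*\varphi_\s$ denote a standard mollification. Put
$X_j^\s=(f_j)_\s\cdot\nabla$, and let $X_w^\s=f_w^\s\cdot\nabla$ be the commutators
of these smooth vector fields. The superscript $\s$ marks any object built from the
$X_j^\s$. The following statement, essentially \cite[Proposition~2.4]{MM2}, is
proved in Section~\ref{moll}.

\begin{proposition}\label{reg}
If $|w|\le s$, then $f_w^\s\to f_w$ uniformly on $K'$ as $\s\to0$. Moreover, for
small $\s$ we have on $K'$
\begin{equation}\label{bounds}
 |f_w^\s|\le C\quad\text{if }|w|\le s+1,\qquad\quad
 |\nabla f_w^\s|\le C\quad\text{if }|w|\le s-1 .
\end{equation}
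\end{proposition}

Since the $f_j$ are Lipschitz, Gronwall's inequality also shows that
$E^\s_{I,x}\to E_{I,x}$ uniformly on $Q_I(r_0)$.

\section{Derivatives of approximate exponentials}\label{approx}

In this section and in the next one the vector fields are the smooth ones $X_j^\s$,
and the superscript is omitted. The terms $O(\cdot)$ are uniform in $\s$. The terms
$o(\cdot)$ need not be.

\subsection{Pullback of commutators}
The pullback of a vector field $V$ by a local diffeomorphism $g$ is
$g^*V(y)=dg(y)^{-1}V(g(y))$. Recall that
\begin{equation}\label{lie}
 (g_1g_2)^*=g_2^*g_1^*,\qquad \frac{d}{dt}(e^{tZ})^*V=(e^{tZ})^*[Z,V].
\end{equation}
By the variational equation and \eqref{bounds}, every $\tau$-product $g$ satisfies
\begin{equation}\label{dg}
 dg(y)^{\pm1}=\Id+O(\tau).
\end{equation}

\begin{lemma}\label{pull}
If $g=e^{t_1Z_1}\cdots e^{t_NZ_N}$ is a $\tau$-product and $|w|\le s$, then
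\[
 g^*X_w=X_w+\sum_{|w|<|v|\le s}p_v(t_1,\dots,t_N)X_v+O(\tau^{s+1-|w|}),
\]
where $p_v$ is a homogeneous polynomial of degree $|v|-|w|$ with coefficients
$O(1)$.
\end{lemma}

\begin{proof}
Let $Z=\pm X_j$. By \eqref{lie}, the $k$-th derivative of $t\mapsto(e^{tZ})^*X_w$
is $(e^{tZ})^*\ad_Z^kX_w$, and $\ad_Z^kX_w=\pm X_{j\dots jw}$. For $k=s+1-|w|$ this
derivative is $O(1)$, by \eqref{bounds} and \eqref{dg}. So the case $N=1$ is
Taylor's formula. For $N>1$, expand $(e^{t_1Z_1})^*X_w$ and pull the result back by
the other $N-1$ factors. Use induction on each commutator in the expansion, and
\eqref{dg} on the remainder.
\end{proof}

For $|w|\le s$ we shall write $V\approx_\tau X_w$ if
\begin{equation}\label{sim}
 V=X_w+\sum_{|w|<|v|\le s}a_vX_v+O(\tau^{s+1-|w|})
 \quad\text{with constants }a_v=O(\tau^{|v|-|w|}).
\end{equation}
Applying Lemma~\ref{pull} to each commutator in \eqref{sim}, and \eqref{dg} to the
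remainder, we see that
\begin{equation}\label{stable}
 V\approx_\tau X_w\quad\Longrightarrow\quad g^*V\approx_\tau X_w
 \qquad\text{for every $\tau$-product }g.
\end{equation}

\subsection{The derivative formula}
The next lemma is classical; compare \cite[Lemma~2.21]{NSW}.

\begin{lemma}\label{classical}
If $|w|=\ell$, then $C_t(w)^{\pm1}y=y\pm t^\ell X_w(y)+o(t^\ell)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $g_t=e^{tZ_1}\cdots e^{tZ_N}$ and let $\psi$ be a smooth function. The Taylor
series of $\psi\circ g_t$ at $t=0$ is $T\psi$, where $T$ is the product, in reverse
order, of the formal series $\sum_kt^kZ_i^k/k!$. Let $a=1+tX_j+\cdots$ be the
series of $e^{tX_j}$. Assume by induction that the series of $C_t(w)$ is
$b=1+t^\ell X_w+\cdots$. Then the series of $C_t(jw)$ is
\[
 aba^{-1}b^{-1}=1+[a-1,b-1]\,a^{-1}b^{-1}=1+t^{\ell+1}X_{jw}+\cdots .
\]
The series of $C_t(w)^{-1}$ is $b^{-1}=1-t^\ell X_w+\cdots$. Now let $\psi$ be a
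coordinate function.
\end{proof}

To a family $g=g_t$ of local diffeomorphisms we attach the vector field
\[
 \omega_t(g)(y)=dg_t(y)^{-1}\p_tg_t(y),
\]
where the subscript of $\omega$ names the parameter. The chain rule gives
\begin{equation}\label{product}
 \omega_t(g_1g_2)=g_2^*\,\omega_t(g_1)+\omega_t(g_2),\qquad \omega_t(e^{tZ})=Z .
\end{equation}

\begin{theorem}\label{deriv}
Let $|w|=\ell\le s$. The map $(h,y)\mapsto\exp_*(hX_w)y$ is $C^1$, and
\[
 \omega_h(\exp_*(hX_w))\approx_\tau X_w,\qquad\text{where }\tau=|h|^{1/\ell}.
\]
\end{theorem}

\begin{proof}
Fix a sign and write $g_t=C_t(w)^{\pm1}=e^{tZ_1}\cdots e^{tZ_N}$. By
\eqref{product} and Lemma~\ref{pull}, for $t\ge0$,
\begin{equation}\label{uniform}
 \omega_t(g)=\sum_{i=1}^N(e^{tZ_{i+1}}\cdots e^{tZ_N})^*Z_i
 =\sum_{k=1}^st^{k-1}P_k+O(t^s).
\end{equation}
Here $P_k$ is a linear combination of commutators of length $k$, with constant
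coefficients of size $O(1)$ which do not depend on $t$.

On the other hand, $g_t(y)$ is smooth in $t$, so the expansion in
Lemma~\ref{classical} may be differentiated. Since $dg_t\to\Id$, this gives
$\omega_t(g)=\pm\ell t^{\ell-1}X_w+o(t^{\ell-1})$ at every point. Comparing with
\eqref{uniform}, we find
\[
 P_1=\dots=P_{\ell-1}=0,\qquad P_\ell=\pm\ell X_w .
\]
Put $h=\pm t^\ell$ and divide \eqref{uniform} by $dh/dt=\pm\ell t^{\ell-1}$. This
proves the formula for $h\ne0$. It also shows that $\p_h\exp_*(hX_w)y\to X_w(y)$
uniformly as $h\to0$. The derivative in $y$ is clearly continuous. Hence the map is
$C^1$, and the formula holds at $h=0$ as well.
\end{proof}

\section{Maximality conditions and almost exponential maps}\label{maxim}

Let $(I,x,r)$ be $\eta$-maximal for the original vector fields, with $x\in K$ and
$r\le r_0$. By Proposition~\ref{reg}, for all small $\s$ this triple is
$\eta$-maximal for the $X_j^\s$, and $\Lambda^\s(x,1)\ge\nu/2$. We fix such a $\s$.

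Put $\wt X_w=r^{|w|}X_w$, and likewise $\wt Y_j=r^{\ell_j}Y_j$ and
$\wt U_k=r^{d_k}U_k$. Let $\wt U(y)$ be the matrix with columns $\wt U_k(y)$, and
let $A=\wt U(x)$. Then
\begin{equation}\label{cramer}
 |A^{-1}\wt X_w(x)|\le\eta^{-1}\quad\text{for }|w|\le s,\qquad\quad
 |A^{-1}|\le C\eta^{-1}r^{-s}.
\end{equation}
The first bound is Cramer's rule combined with $\eta$-maximality. The second
follows from the first, because $\Lambda(x,1)\ge\nu/2$ allows us to write any
$z\in\R^n$ as $\sum_jc_jY_j(x)$ with $|c_j|\le C|z|$. From \eqref{sim} and
\eqref{cramer} we obtain, for $\e\le1$,
\begin{equation}\label{center}
 V\approx_{\e r}X_w\quad\Longrightarrow\quad
 A^{-1}r^{|w|}V(x)=A^{-1}\wt X_w(x)+O(\e/\eta).
\end{equation}

We shall study the scaled map
\[
 S(\xi)=E_{I,x}(r^{d_1}\xi_1,\dots,r^{d_n}\xi_n),\qquad \xi\in Q_I(1),
\]
which is $C^1$ by Theorem~\ref{deriv}. We compare its differential with the
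\emph{partially frozen frame} $W$. This is the matrix function with columns
\[
 W_k(y)=\begin{cases}\wt U_k(y)&\text{if }d_k<s,\\
 \wt U_k(x)&\text{if }d_k=s.\end{cases}
\]
By \eqref{bounds}, the Lipschitz constant of $W$ on $D$ is at most $Cr$. (Constant
vector fields of weight $s$ also appear, for a different purpose, in the proof of
\cite[Theorem~5.8(A)]{MM2}.)

\begin{theorem}\label{frame}
There is an absolute $\e_0\in(0,1)$ such that, at every point of $Q_I(\e_0\eta)$,
the matrix $dS$ is invertible and
\begin{gather}
 |dS|\le Cr,\qquad |(dS)^{-1}|\le C\eta^{-1}r^{-s},\label{f1}\\
 |(dS)^{-1}W(S)-\Id|\le\tfrac12,\qquad
 |(dS)^{-1}\wt Y_j(S)|\le C\eta^{-1}\quad(1\le j\le q).\label{f2}
\end{gather}
\end{theorem}

\begin{proof}
Fix $\xi\in Q_I(1)$ and put $\e=\|\xi\|_I$, $h_k=r^{d_k}\xi_k$ and
$g_k=\exp_*(h_kU_k)$. Then $G=g_1\cdots g_n$ is an $\e r$-product and
$S(\xi)=G(x)$. Let $M=dG(x)A$. We claim that
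\begin{align}
 M^{-1}\wt X_w(S(\xi))&=A^{-1}\wt X_w(x)+O(\e/\eta)\qquad(|w|\le s),\label{m1}\\
 M^{-1}dS(\xi)&=\Id+O(\e/\eta),\label{m2}\\
 M^{-1}W(S(\xi))&=\Id+O(\e/\eta).\label{m3}
\end{align}
The left-hand side of \eqref{m1} is $A^{-1}r^{|w|}G^*X_w(x)$, so \eqref{m1} follows
from \eqref{stable} and \eqref{center}.

The $k$-th column of the left-hand side of \eqref{m2} is
$A^{-1}r^{d_k}\omega_{h_k}(G)(x)$. By \eqref{product}, Theorem~\ref{deriv} and
\eqref{stable},
\[
 \omega_{h_k}(G)=(g_{k+1}\cdots g_n)^*\,\omega_{h_k}(g_k)\approx_{\e r}U_k .
\]
Now \eqref{center} gives \eqref{m2}, because $A^{-1}\wt U_k(x)$ is the $k$-th
coordinate vector $e_k$.

In \eqref{m3}, the columns with $d_k<s$ are covered by \eqref{m1}. If $d_k=s$, then
\eqref{dg} and \eqref{cramer} give
\[
 M^{-1}W_k=A^{-1}\bigl(\Id+O(\e r)\bigr)\,r^sU_k(x)=e_k+O(\e/\eta).
\]
This proves the claim. Also, $|M|\le Cr$ and $|M^{-1}|\le C\eta^{-1}r^{-s}$ by
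\eqref{dg} and \eqref{cramer}. If $\e/\eta$ is less than a small absolute constant,
then \eqref{m2} shows that $dS(\xi)$ is invertible, with
$dS(\xi)^{-1}=(\Id+O(\e/\eta))M^{-1}$. All the assertions follow.
\end{proof}

\section{The ball-box theorem}\label{ballbox}

\subsection{An injectivity lemma}
The following lemma is our version of the argument of Tao and Wright. It requires
no regularity of $dS$ beyond continuity.

\begin{lemma}\label{inj}
Let $D\subset\R^n$, and let $S:\{|\xi|<8\kappa\}\to D$ be a $C^1$ map with
invertible differential. Let $W:D\to\R^{n\times n}$ have Lipschitz constant at most
$1/(12\kappa)$, and assume that $|(dS)^{-1}W(S)-\Id|\le\frac12$ everywhere. Then
\[
 |\xi'-\xi|\le6\,|dS(\xi)^{-1}|\;|S(\xi')-S(\xi)|
 \qquad\text{whenever }|\xi|,|\xi'|\le\kappa .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. We join $S(\xi)$ to $S(\xi')$ by an integral curve of $Wu$, for some
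constant vector $u$.} For $u\in\R^n$ with $|u|\le2|\xi'-\xi|\le4\kappa$, consider
the problem
\[
 \dot\theta=dS(\theta)^{-1}W(S(\theta))\,u,\qquad\theta(0)=\xi .
\]
The right-hand side is continuous in $(\theta,u)$ and differs from $u$ by at most
$|u|/2$. By Peano's theorem there is a solution on $[0,1]$, and every solution
stays in $\{|\theta|\le7\kappa\}$. The path $\gamma=S(\theta)$ satisfies
$\dot\gamma=W(\gamma)u$ and $\gamma(0)=S(\xi)$. These conditions determine
$\gamma$, because $W$ is Lipschitz. Since $S$ is locally injective, the set of
times at which two solutions $\theta$ agree is open as well as closed. So the
solution $\theta=\theta_u$ is unique. By the Arzel\`a--Ascoli theorem it therefore
depends continuously on $u$. As
\begin{equation}\label{near}
 |\theta_u(1)-\xi-u|\le|u|/2,
\end{equation}
the continuous map $u\mapsto u+\xi'-\theta_u(1)$ sends the cube
$\{|u|\le2|\xi'-\xi|\}$ into itself. By Brouwer's theorem it has a fixed point $u$.
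Then $\theta_u(1)=\xi'$, and \eqref{near} gives $|\xi'-\xi|\le\frac32|u|$.

\smallskip
\emph{Step 2. This curve is almost straight.} Put $\gamma=S(\theta_u)$,
$v=\dot\gamma(0)=W(S(\xi))u$ and $\mu=\max_{[0,1]}|\dot\gamma|$. For $t\in[0,1]$,
\[
 |\dot\gamma(t)-v|\le\frac{|u|}{12\kappa}\,|\gamma(t)-\gamma(0)|\le\frac\mu3 .
\]
Hence $\mu\le\frac32|v|$ and $|\dot\gamma-v|\le\frac12|v|$. Integrating, we get
$|S(\xi')-S(\xi)|\ge\frac12|v|$. Finally $|dS(\xi)^{-1}v|\ge\frac12|u|$ by
hypothesis, so that
\[
 |\xi'-\xi|\le\tfrac32|u|\le3\,|dS(\xi)^{-1}|\,|v|
 \le6\,|dS(\xi)^{-1}|\;|S(\xi')-S(\xi)|. \qedhere
\]
\end{proof}

\subsection{The main theorem}
From now on the superscript $\s$ is written again, and symbols without it refer to
the original vector fields. The next result contains \cite[Theorem~5.8]{MM2}, with
$\wt r_0=r_0$ in the notation of that paper.

\begin{theorem}\label{main}
Let the family $X_1,\dots,X_m$ be of class $\A_s$ and satisfy H\"ormander's
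condition of step $s$. There are absolute constants $\e_0,C_0>0$, and a radius
$r_0>0$ depending only on $n,m,s,L,\nu$ and $\dist(K,\p\Omega)$, with the following
property. For $\eta\in(0,1)$ put $\e_\eta=(\e_0\eta)^s/8$ and $C_\eta=C_0/\eta$.
Then, for every $\eta$-maximal triple $(I,x,r)$ with $x\in K$ and $r\le r_0$:
\begin{itemize}
\item[(A)] $E_{I,x}(Q_I(\e r))\supset B_\varrho(x,C_\eta^{-1}\e^sr)$ for all
$0<\e\le\e_\eta$;
\item[(B)] $E_{I,x}$ is one-to-one, and in fact biLipschitz, on $Q_I(\e_\eta r)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(B)}]
Let $\e_0$ be as in Theorem~\ref{frame}, and put $\kappa=\e_\eta$. By
\eqref{cubes}, the cube $\{|\xi|<8\kappa\}$ lies in $Q_I(\e_0\eta)$. The Lipschitz
constant of $W^\s$ is at most $Cr$, which is less than $1/(12\kappa)$ if $r_0$ is
small. So Lemma~\ref{inj} applies to $S^\s$ and $W^\s$, by \eqref{f2}. Together
with \eqref{f1}, it gives for all small $\s$
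\begin{equation}\label{bilip}
 C^{-1}\eta r^s|\xi'-\xi|\le|S^\s(\xi')-S^\s(\xi)|\le Cr|\xi'-\xi|
 \qquad\text{if }|\xi|,|\xi'|\le\kappa .
\end{equation}
Letting $\s\to0$, we obtain the same inequalities for $S$. Since
$Q_I(\kappa)\subset\{|\xi|<\kappa\}$, this proves (B).
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
Put $a=C_\eta^{-1}\e^s$, where $C_0\ge1$ will be chosen below, and let
$y\in B_\varrho(x,ar)$. Since $a\le1$, there is a Lipschitz path $\gamma$ from $x$
to $y$ with $\dot\gamma=\sum_jc_j\wt Y_j(\gamma)$ and $|c_j|\le a$ a.e.\ on
$[0,1]$. We lift this same path by each of the maps $S^\s$.

By \eqref{bilip} and the inverse function theorem, $S^\s$ is a $C^1$ diffeomorphism
of $\{|\xi|<\kappa\}$ onto an open set $\mathcal O\subset D$, and $S^\s(0)=x$. Take
$\s$ so small that $|Y_j-Y_j^\s|\le r^s$ on $K'$ for all $j$. Until $\gamma$ first
leaves $\mathcal O$, the path $\theta=(S^\s)^{-1}(\gamma)$ is locally Lipschitz and
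starts at $0$. By \eqref{f1} and \eqref{f2} it satisfies a.e.
\[
 |\dot\theta|\le a\sum_{j=1}^q\Bigl(|dS^\s(\theta)^{-1}\wt Y_j^\s(\gamma)|
 +|dS^\s(\theta)^{-1}|\,r^s\Bigr)\le\frac{Ca}{\eta}=\frac{C}{C_0}\,\e^s .
\]
Choose $C_0\ge2C$. Then, up to its first exit time, $\gamma$ remains in the compact
subset $S^\s(\{|\xi|\le\e^s/2\})$ of $\mathcal O$. So $\gamma$ never leaves
$\mathcal O$, and $y=S^\s(\xi^\s)$ with $|\xi^\s|\le\e^s/2$. Letting $\s\to0$ along
a subsequence, we find $y=S(\xi)$ with $|\xi|\le\e^s/2$. By \eqref{cubes},
$y\in S(Q_I(\e))=E_{I,x}(Q_I(\e r))$.
\end{proof}

\subsection{Jacobians and measure of balls}
The estimates which accompany the theorem in \cite{MM2} follow from the same
computation.

\begin{corollary}\label{jac}
In the setting of Theorem~\ref{main}, for a.e.\ $\xi\in Q_I(\e_0\eta)$,
\begin{align*}
 dS(\xi)&=\wt U(S(\xi))\bigl(\Id+O(\|\xi\|_I/\eta)\bigr),\\
 \det dS(\xi)&=r^{\ell(I)}\lambda_I(x)\bigl(1+O(\|\xi\|_I/\eta)\bigr).
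\end{align*}
Moreover, $C^{-1}\Lambda(x,r)\le|B(x,r)|\le C\Lambda(x,r)$ for $x\in K$ and
$r\le C^{-1}r_0$. In particular the Lebesgue measure of these balls is doubling.
\end{corollary}

\begin{proof}
We may assume that $\e_0$ was chosen small enough for the present proof. By
\eqref{m1}, \eqref{m2} and \eqref{dg},
\[
 dS^\s=\wt U^\s(S^\s)(\Id+B^\s),\qquad
 \lambda_I^\s(S^\s)=\lambda_I^\s(x)\bigl(1+O(\|\xi\|_I/\eta)\bigr),
\]
with $|B^\s(\xi)|\le C\|\xi\|_I/\eta$. As $\s\to0$, we have $S^\s\to S$ and
$\wt U^\s(S^\s)\to\wt U(S)$ uniformly. A subsequence of $B^\s$ converges weakly$^*$
in $L^\infty$ to a function with the same bound. This gives the two formulas.

Now choose $I$ with $|\lambda_I(x)|r^{\ell(I)}=\Lambda(x,r)$, and take
$\eta=\frac12$. By (A) and by the definition of $E_{I,x}$,
\[
 B(x,C^{-1}r)\subset S(Q_I(\e_\eta))\subset B(x,Cr).
\]
By (B) and the area formula, the measure of the middle set is comparable with
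$\Lambda(x,r)$. To conclude, note that
$\Lambda(x,r)\le\Lambda(x,cr)\le c^{ns}\Lambda(x,r)$ for $c\ge1$.
\end{proof}

\section{Proof of Proposition \ref{reg}}\label{moll}

We first record what Definition~\ref{As} says about the commutators. If $|w|\le s$,
each component of $f_w$ is a.e.\ a sum of $O(1)$ monomials
\begin{equation}\label{mono}
 \pm\,\p^{\alpha_1}f_{j_1}^{k_1}\cdots\p^{\alpha_\ell}f_{j_\ell}^{k_\ell},\qquad
 \ell=|w|,\quad|\alpha_1|+\dots+|\alpha_\ell|=|w|-1,
\end{equation}
and $f_w^\s$ is the same sum with every factor mollified. Thus $|f_w|\le C$ in
$\Omega$. If $|w|\le s-1$, then $f_w$ is locally Lipschitz and $|\nabla f_w|\le C$
in $\Omega$. If $|w|=s$, write $w=kv$, so that $f_w=X_kf_v-X_vf_k$.
Definition~\ref{As} applies to the first term, and also to the second when $s=2$.
When $s\ge3$, the second term is locally Lipschitz with gradient $O(1)$ in
$\Omega$. In both cases,
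\begin{equation}\label{top}
 f_w\text{ is continuous, and }|X_jf_w|\le C\text{ a.e.\ in }\Omega
 \qquad(|w|=s).
\end{equation}

Let $\s<\frac14\dist(K,\p\Omega)$. We call $R_\s$ \emph{negligible} if
$|R_\s|\le C\s$ and $|\nabla R_\s|\le C$ on $K'$.

\begin{lemma}\label{fried}
Let $a$ be a product of at most $s$ factors $\p^\alpha f_j^k$ with
$|\alpha|\le s-2$, and let $a^\s$ be the product of the mollified factors. If
$|b|\le C$ a.e.\ in $\Omega$, then $a^\s b_\s-(ab)_\s$ is negligible.
\end{lemma}

\begin{proof}
The value of this function at $y$ is
\[
 \int\bigl(a^\s(y)-a(z)\bigr)\,b(z)\,\varphi_\s(y-z)\,dz .
\]
The factors of $a$ are bounded and Lipschitz. Hence $|\nabla a^\s|\le C$, and
$|a^\s(y)-a(z)|\le C\s$ for $|y-z|\le\s$. Both estimates follow, the second by
differentiating under the integral sign and using $\int|\nabla\varphi_\s|\le C/\s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
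In each monomial \eqref{mono}, at most one factor has order greater than $s-2$.
Apply Lemma~\ref{fried}, taking as $b$ a factor of highest order. We find that
\begin{equation}\label{negl}
 f_w^\s-(f_w)_\s\quad\text{is negligible for }|w|\le s .
\end{equation}
In view of the properties of $f_w$ listed above, this proves everything except the
bound for words of length $s+1$.

So let $|w|=s$. By \eqref{negl} and the bounds already proved,
\[
 f_{jw}^\s=X_j^\s f_w^\s-X_w^\s f_j^\s=X_j^\s(f_w)_\s+O(1).
\]
Let $b$ be a component of $f_w$. Applying Lemma~\ref{fried} with $a=f_j^k$, and
then \eqref{top}, we get
\begin{align*}
 X_j^\s b_\s&=\Div\bigl((f_j)_\s\,b_\s\bigr)+O(1)
 =\Div\bigl((f_jb)_\s\bigr)+O(1)\\
 &=(X_jb+b\Div f_j)_\s+O(1)=O(1).\qedhere
\end{align*}
\end{proof}

\end{document}
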